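\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cI}{\mathcal I}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\HJ}{\mathrm{HJ}}

\title{Subcubic graphs with a spectral gap of length two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all sufficiently large connected subcubic graphs whose spectrum misses an open subinterval of $[-3,3]$ of length $2$, or of length slightly less than $2$. They form six infinite families, and the interval always lies inside $(-2,0)$ or $(-1,1)$. In particular, these two are the only spectral gap intervals of length $2$ for cubic graphs, which settles a question left open by Guo and Royle. We also extend their classification for the interval $(-2,0)$ to subcubic graphs of every order, where one further infinite family and two further sporadic graphs appear. The proof builds a test vector along a long geodesic and analyses the case in which it is a null vector.
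\end{abstract}

\section{Introduction}

An open interval $\cI\subseteq[-3,3]$ is a \emph{spectral gap interval} for cubic graphs if infinitely many connected cubic graphs have no adjacency eigenvalue in $\cI$. The same definition applies to \emph{subcubic} graphs, those of maximum degree at most $3$. Koll\'ar and Sarnak \cite{KS} showed that every point of $[-3,3)$ can be gapped by cubic graphs (Mim \cite{Mim} has extended this to expanders of any degree), and that $(-1,1)$ and $(-2,0)$ are maximal spectral gap intervals. The first of these had already been realised by Guo and Mohar \cite{GM}. Koll\'ar and Sarnak also proved that a spectral gap interval contained in $(-1-\sqrt2,1+\sqrt2)$ has length at most $2$, and stated without proof that the restriction on its position can be removed.

Much is known about the graphs that realise these two intervals. Guo and Royle \cite{GR1} classified the cubic graphs with no eigenvalues in $(-1,1)$, and Huang and Jiang \cite{HJ} completed this classification for subcubic graphs. Guo and Royle \cite{GR2} then classified the cubic graphs with no eigenvalues in $(-2,0)$. They left open whether there is a further spectral gap interval of length $2$, with endpoints that are not integers. In this paper we treat all intervals of length $2$ at once, without assuming regularity, and we allow the length to be slightly smaller.

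The graphs that arise are all built from $4$-cycles. We call a $4$-cycle a \emph{square}, and its two pairs of opposite vertices its \emph{diagonals}. Take $n$ disjoint squares, the $i$th having diagonals $\{w_i,w_i'\}$ and $\{b_i,b_i'\}$, and join them in one of two ways (see Figure~\ref{fig:chains}).
\begin{itemize}
\item For each $i<n$ add an edge $a_ia_i'$ on two new vertices, together with the paths $b_ia_iw_{i+1}$ and $b_i'a_i'w_{i+1}'$. This gives a graph $Y(n)$ on $6n-2$ vertices. Doing the same for $i=n$, with indices modulo $n$, gives the cubic graph $X(n)$ of \cite{GR2}.
\item For each $i<n$ add the edges $b_iw_{i+1}$ and $b_i'w_{i+1}'$, and call the result $B(n)$. Doing the same for $i=n$ gives the Guo--Mohar graph $\GM(n)$. Alternatively, close each of the pairs $\{w_1,w_1'\}$ and $\{b_n,b_n'\}$ of $B(n)$ with an edge, or with a path of length four through three new vertices. Two edges give the Koll\'ar--Sarnak graph $\KS(n)$. Two paths, or one of each, give the Huang--Jiang graphs $\HJ(n)$ and $\HJ'(n)$ respectively.
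\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,v/.style={circle,draw,fill=blue!25,inner sep=0.7mm}]
\foreach \x in {0,...,7}{\node[v] (t\x) at (\x,1) {}; \node[v] (u\x) at (\x,0) {};}
\draw (t0)--(t1)--(t2)--(t3)--(t4)--(t5)--(t6)--(t7);
\draw (u0)--(u1)--(u2)--(u3)--(u4)--(u5)--(u6)--(u7);
\draw (t0)--(u1) (u0)--(t1) (t3)--(u4) (u3)--(t4) (t6)--(u7) (u6)--(t7) (t2)--(u2) (t5)--(u5);
\foreach \x/\l in {0/w_1,1/b_1,2/a_1,3/w_2,4/b_2,5/a_2,6/w_3,7/b_3}{\node at (\x,1.4) {\small $\l$};}
\begin{scope}[xshift=9.5cm]
\foreach \x in {0,...,5}{\node[v] (p\x) at (\x,1) {}; \node[v] (q\x) at (\x,0) {};}
\draw (p0)--(p1)--(p2)--(p3)--(p4)--(p5);
\draw (q0)--(q1)--(q2)--(q3)--(q4)--(q5);
\draw (p0)--(q1) (q0)--(p1) (p2)--(q3) (q2)--(p3) (p4)--(q5) (q4)--(p5);
\foreach \x/\l in {0/w_1,1/b_1,2/w_2,3/b_2,4/w_3,5/b_3}{\node at (\x,1.4) {\small $\l$};}
\end{scope}
\end{tikzpicture}
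\caption{The graphs $Y(3)$ and $B(3)$, with the primed vertices in the bottom row}
\label{fig:chains}
\end{figure}

Our main result is as follows.

\begin{theorem}\label{thm:main}
There are constants $\varepsilon>0$ and $N_0$ with the following property. Let $G$ be a connected subcubic graph on at least $N_0$ vertices, and let $\cI\subseteq[-3,3]$ be an open interval of length at least $2-\varepsilon$. Then $G$ has no eigenvalues in $\cI$ if and only if, for some $n$, either
\begin{enumerate}
\item[(a)] $\cI\subseteq(-2,0)$ and $G$ is $X(n)$ or $Y(n)$, or
\item[(b)] $\cI\subseteq(-1,1)$ and $G$ is $\GM(n)$, $\KS(n)$, $\HJ(n)$ or $\HJ'(n)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For cubic graphs, and also for subcubic graphs, $(-2,0)$ and $(-1,1)$ are the only spectral gap intervals of length at least $2$. A spectral gap interval contained in neither of them has length less than $2-\varepsilon$.
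\end{corollary}

For the interval $(-2,0)$ itself we can dispense with the condition on the order.

\begin{theorem}\label{thm:sub}
A connected subcubic graph has no eigenvalues in $(-2,0)$ if and only if it is one of the following:
\begin{enumerate}
\item[(a)] $X(n)$ with $n\geq2$, the $3$-prism, $K_{3,3}$, the Petersen graph, the dodecahedron or Tutte's $8$-cage;
\item[(b)] $Y(n)$ with $n\geq1$, $K_1$ or $K_{2,3}$.
\end{enumerate}
\end{theorem}

The statement that (a) lists the cubic examples is the main theorem of \cite{GR2}. We quote it in the proof of Theorem~\ref{thm:sub}, but Theorem~\ref{thm:main} does not depend on it or on any computer search.

Section~\ref{sec:overview} sets up the notation and outlines the argument. Section~\ref{sec:graphs} checks that the listed graphs have the stated gaps, and Section~\ref{sec:char} shows that there are no others. We close with some remarks on what remains open.

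\section{Overview}\label{sec:overview}

From now on all graphs are simple, connected and subcubic, and they are finite unless we say otherwise. We write $A$ for the adjacency matrix and $N(v)$ for the neighbourhood of $v$, and we identify each vertex with its characteristic vector. Given a \emph{centre} $c\in[-2,2]$ and a finitely supported complex vector $h$, put
\[
M=(A-cI)^2-I,\qquad Q(h)=h^*Mh=\|(A-cI)h\|^2-\|h\|^2 .
\]
A graph, possibly infinite, is \emph{$c$-positive} if $Q(h)\geq0$ for all such $h$. It is \emph{locally $c$-positive} if this holds whenever $h$ is supported on at most five vertices. A finite graph is $c$-positive exactly when it has no eigenvalues in $(c-1,c+1)$. The use of small principal submatrices of $M$ for $c=0$ and $c=-1$ comes from \cite{GR1,GR2}.

\begin{lemma}\label{lem:null}
In a locally $c$-positive graph, if $h$ is supported on at most four vertices and $Q(h)=0$, then $Mh=0$.
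\end{lemma}

\begin{proof}
For every vertex $v$ and scalar $t$ we have $Q(h+tv)\geq0$, so the term linear in $t$ vanishes.
\end{proof}

\begin{lemma}\label{lem:stable}
There is an $\eta>0$ such that, for $c\in\{-1,0\}$, every graph with no eigenvalues in $(c-1+\eta,c+1-\eta)$ is locally $c$-positive.
\end{lemma}

\begin{proof}
The eigenvalues of $M$, and hence those of its principal submatrices, are at least $-2\eta$. The entries of $M$ are bounded integers, so only finitely many matrices can occur as principal submatrices of order at most five. Choose $\eta$ so that none of them has an eigenvalue in $[-2\eta,0)$.
\end{proof}

Most of our work goes into the next statement. A \emph{geodesic} is a path on which any two vertices are as far apart in the graph as they are on the path.

\begin{proposition}\label{prop:key}
Let $c\in[-2,2]$ and let $\Gamma$ be an infinite $c$-positive graph containing a geodesic $(x_i)_{i\in\mathbb Z}$. Then either $c=-1$ and $\Gamma$ contains $Y(n)$ as a subgraph for every $n$, or $c=0$ and $\Gamma$ contains $B(n)$ as a subgraph for every $n$.
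\end{proposition}

The starting point is the approach of Koll\'ar and Sarnak \cite[Section~5]{KS}, who construct approximate eigenvectors on long geodesics. Write $c=\omega+\bar\omega$ with $|\omega|=1$ and put $f(x_i)=\omega^i$. If no vertex off the geodesic has two neighbours on it, then $Q$ is bounded on the truncations of $f$. In a $c$-positive graph this forces $f$ to be essentially a null vector of $M$, which is a very rigid condition. The difficulty is that short cycles along the geodesic can make $Q$ grow linearly. We overcome this by diverting the path through triangles and by changing the phase of $f$ across the other short cycles.

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:key} by compactness, once we know that a copy of $Y(3)$ or $B(4)$ determines the rest of a locally $c$-positive graph.

\section{The graphs}\label{sec:graphs}

The graphs $\GM(n)$, $\KS(n)$, $\HJ(n)$ and $\HJ'(n)$ have no eigenvalues in $(-1,1)$; see \cite{GR1} for the first two and \cite[Theorem~1.1]{HJ} for the last two. The eigenvalues of $K_1$ and $K_{2,3}$ lie in $\{0,\pm\sqrt6\}$. It remains to consider $Y(n)$, and the same calculation covers $X(n)$.

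\begin{lemma}\label{lem:graphs}
The graphs $X(n)$ and $Y(n)$ have no eigenvalues in $(-2,0)$. A graph containing $Y(2)$ has eigenvalues $-2$ and $0$, and a graph containing $B(2)$ has eigenvalues $-1$ and $1$.
\end{lemma}

\begin{proof}
Put $\beta=b_i-b_i'$, $\alpha=a_i-a_i'$ and $\gamma=w_{i+1}-w_{i+1}'$. In any graph containing the corresponding copy of $Y(2)$,
\begin{equation}\label{eq:link}
A\beta=\alpha,\qquad A\alpha=\beta-\alpha+\gamma,\qquad A\gamma=\alpha,
\end{equation}
so $A$ has eigenvalues $-2,0,1$ on the span of these vectors. For $B(2)$ we have instead $A\beta=\gamma$ and $A\gamma=\beta$. This proves the second sentence.

Exchanging primed and unprimed vertices is an automorphism of $X(n)$ and of $Y(n)$. The antisymmetric vectors are spanned by the triples above and, in $Y(n)$, the null vectors $w_1-w_1'$ and $b_n-b_n'$ of $A$. So consider a symmetric eigenvector with eigenvalue $\lambda\in(-2,0)$, taking the values $s_i,t_i,r_i$ at $w_i,b_i,a_i$. Put $r_0=r_n=0$ in the case of $Y(n)$. Then
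\[
\lambda s_i=2t_i+r_{i-1},\qquad \lambda t_i=2s_i+r_i,\qquad(\lambda-1)r_i=t_i+s_{i+1},
\]
the last equation holding whenever $a_i$ exists. Eliminating $s_i$ and $t_i$ gives
\[
\bigl(\lambda(\lambda+2)(\lambda-3)+4\bigr)r_i=2(r_{i-1}+r_{i+1}).
\]
The coefficient on the left exceeds $4$, so by considering the largest $|r_i|$ we see that every $r_i$ is zero. As $\lambda\neq\pm2$, every $s_i$ and $t_i$ is zero too, a contradiction.
\end{proof}

\section{The characterisation}\label{sec:char}

The first two subsections are local and deal with the centres $-1$ and $0$. They adapt the girth-four arguments of \cite{GR2} and of \cite{GR1,HJ} respectively. The next three prove Proposition~\ref{prop:key}, and the last proves Theorem~\ref{thm:main}.

\subsection{Centre $-1$}

Here $G\neq K_1$ is locally $(-1)$-positive. The diagonal entries of $M=A^2+2A$ are the degrees. For $u\neq v$ the entry $M_{uv}$ is the number of common neighbours of $u$ and $v$, plus $2$ if $u\sim v$.

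\begin{lemma}\label{lem:tri}
The graph $G$, finite or infinite, has minimum degree at least $2$. If it contains a triangle, then it is the $3$-prism.
\end{lemma}

\begin{proof}
If $u\sim v$ then $\deg u\cdot\deg v\geq M_{uv}^2\geq4$, which gives the first claim. If $uvw$ is a triangle, then the same inequality shows that its vertices have degree $3$ and that $M_{uv}=M_{vw}=M_{uw}=3$. Hence their third neighbours $u',v',w'$ are distinct. Now $Q(u-v)=0$, so $M_{vu'}=M_{uu'}=2$ by Lemma~\ref{lem:null}, and this means that $u'\sim v'$. By symmetry $u'v'w'$ is a triangle.
\end{proof}

In the next three lemmas we assume that $G$ is triangle-free.

\begin{lemma}\label{lem:diag}
Suppose that $p$ and $q$ have exactly two common neighbours. Then either both have degree $2$, or both have degree $3$ and their third neighbours $p'$ and $q'$ are adjacent.
\end{lemma}

\begin{proof}
If $\deg p=2$ and $\deg q=3$, then $M_{pq'}=0$ and $Q(2p-2q+q')=4+\deg q'-8<0$. If both degrees are $3$ and $p'\not\sim q'$, then $M_{pq'}=M_{qp'}=0$ and $Q(2p-2q-p'+q')\leq8+6-16<0$.
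\end{proof}

\begin{lemma}\label{lem:deg2}
Every vertex of degree $2$ lies on a square.
\end{lemma}

\begin{proof}
Suppose that $N(z)=\{u,w\}$ and $M_{uw}=1$. For $h=2z-u-w$ we get $Q(h)=\deg u+\deg w-6$, so $Q(h)=0$ and $Mh=0$. Take $a\in N(u)\setminus\{z\}$. Then $0=(Mh)_a=2-2-M_{wa}$, so $a$ and $w$ have no common neighbour. Now take $v\in N(a)\setminus\{u\}$. It is distinct from $z$ and $w$ and adjacent to neither $u$ nor $w$. Thus $M_{zv}=0$ and $M_{uv}\geq1$, which gives the contradiction $(Mh)_v<0$.
\end{proof}

Call a square \emph{plain} if the two vertices of each diagonal have exactly two common neighbours.

\begin{lemma}\label{lem:XY}
If $G$ has a plain square, then $G$ is $X(n)$ with $n\geq2$ or $Y(n)$ with $n\geq1$.
\end{lemma}

\begin{proof}
Let $\{p,q\}$ be a diagonal of a plain square. By Lemma~\ref{lem:diag}, either $p$ and $q$ both have degree $2$, or they have adjacent third neighbours $p'$ and $q'$. Suppose the latter, and put $\beta=p-q$ and $\alpha=p'-q'$. Then $Q(\beta-\alpha)=\deg p'+\deg q'-6$. So $p'$ and $q'$ have third neighbours $p''$ and $q''$, which are distinct, and $M(\beta-\alpha)=0$. With $\gamma=p''-q''$ the first two equations of \eqref{eq:link} hold, and they give $M(\beta-\alpha)=\alpha-A\gamma$. Hence
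\[
N(p'')\setminus\{p'\}=N(q'')\setminus\{q'\}.
\]
Call this set $T$.

A vertex of $T$ is not adjacent to $p'$ or $q'$, as there are no triangles. Nor is it adjacent to $p$ or $q$, for it would then have the four neighbours $p,q,p'',q''$. So the edges $p'p''$ and $q'q''$ lie on no square, and Lemma~\ref{lem:deg2} shows that $T$ consists of two vertices $x,x'$.

Suppose that $x$ and $x'$ have a common neighbour $y\notin\{p'',q''\}$. Then $y\notin\{p,q,p',q'\}$, so $y$ is adjacent to neither $p'$ nor $q'$. By Lemma~\ref{lem:diag}, applied to $\{y,p''\}$ and to $\{y,q''\}$, the third neighbour of $y$ is adjacent to both $p'$ and $q'$, giving a triangle. Therefore the square $p''xq''x'$ is plain.

So each diagonal of a plain square either has two vertices of degree $2$, or is linked to a diagonal of a plain square just as in $Y(2)$. By symmetry, all four edges from $\{p',q'\}$ to these diagonals lie on no square. It follows that a plain square meets no other square, that $p'$ and $q'$ lie on no square, and that different links are disjoint. Since $G$ is connected, it consists of squares linked along a path or a cycle, and so it is $Y(n)$ or $X(n)$. The graph $X(1)$ has triangles and does not occur.
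\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
By \cite{GR2} and Section~\ref{sec:graphs}, we need only consider a $(-1)$-positive graph $G\neq K_1$ that is not cubic. By Lemmas~\ref{lem:tri} and~\ref{lem:deg2}, it is triangle-free and has a square $zuz'w$ with $\deg z=2$. If this square is plain then $G$ is some $Y(n)$. Otherwise $u$ and $w$ have a third common neighbour $z''$. Then $z'$ and $z''$ have degree $2$ by Lemma~\ref{lem:diag}, and $G=K_{2,3}$.
\end{proof}

\subsection{Centre $0$}

Now $M=A^2-I$, so $M_{vv}=\deg v-1$ and the other entries count common neighbours.

\begin{lemma}\label{lem:forb}
A locally $0$-positive graph on at least three vertices, finite or infinite, has no vertex of degree $1$. Moreover $M$ has no principal submatrix of the form
\begin{equation}\label{eq:forb}
\begin{pmatrix}\alpha&\alpha&1&0\\ \alpha&\beta&0&0\\1&0&2&1\\0&0&1&2\end{pmatrix}.
\end{equation}
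\end{lemma}

\begin{proof}
A vertex of degree $1$ would give a zero diagonal entry in a non-zero row. On the vector $(2,-1,-1,\frac12)$, the quadratic form of \eqref{eq:forb} takes the value $\beta-\frac52$, and $\beta\leq2$.
\end{proof}

\begin{lemma}\label{lem:B}
A locally $0$-positive graph $G$ containing $B(4)$ is $\GM(n)$, $\KS(n)$, $\HJ(n)$ or $\HJ'(n)$ for some $n$.
\end{lemma}

\begin{proof}
Take a subgraph $B(n)$ with $n$ as large as possible. As $M_{b_nb_n'}\geq2$, the vertices $b_n$ and $b_n'$ have degree $3$ and exactly two common neighbours. If they are adjacent, then this end of $B(n)$ is closed by an edge. Otherwise let $p$ and $q$ be their third neighbours. Since $Q(b_n-b_n')=0$, Lemma~\ref{lem:null} gives $A(p-q)=b_n-b_n'$. So $N(p)\setminus\{b_n\}$ and $N(q)\setminus\{b_n'\}$ are the same set $T$.

If $p$ or $q$ lies in $B(n)$, then $T=\{b_1,b_1'\}$ and $\{p,q\}=\{w_1,w_1'\}$, so $G=\GM(n)$. If not, then $T$ is disjoint from $B(n)$, because no vertex of $B(n)$ has room for two more neighbours. Maximality of $n$ excludes $|T|=2$, and Lemma~\ref{lem:forb} excludes $T=\emptyset$, so $T=\{t\}$. A third neighbour $t'$ of $t$ would be $w_1$, $w_1'$ or a new vertex. As $n\geq4$, the vertices $p,t',w_n,w_{n-1}$ would then give the matrix \eqref{eq:forb} with $\alpha=1$. So this end is closed by the path $b_n\,p\,t\,q\,b_n'$, whose inner vertices have degree $2$. The same argument applies at the other end.
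\end{proof}

\subsection{A test vector}

We now fix $c$, $\Gamma$ and $(x_i)$ as in Proposition~\ref{prop:key}. On $\ell^2(V(\Gamma))$ the operator $M$ is bounded and positive semidefinite, so the spectrum of $A$ misses $(c-1,c+1)$.

\begin{lemma}
We have $|c|<2$.
\end{lemma}

\begin{proof}
Constant and alternating vectors on long pieces of the geodesic show that the spectrum of $A$ meets both $[2,3]$ and $[-3,-2]$. So if $c=\pm2$, then $\pm3$ is an isolated point of the spectrum, and therefore has an eigenvector $h\in\ell^2$. But then
\[
0=h^*(3I\mp A)h\geq\sum_{uv\in E(\Gamma)}|h(u)\mp h(v)|^2,
\]
so $|h|$ is constant, which is impossible in an infinite graph.
\end{proof}

Choose a non-real $\omega$ with $|\omega|=1$ and $\omega+\bar\omega=c$. We will often use the identities $c\omega=1+\omega^2$ and $|s+t\omega|^2=s^2+cst+t^2$ for real $s,t$.

\medskip\noindent\textbf{The path.}
If $c\leq0$, let $P$ be the geodesic. If $c>0$, call a vertex off the geodesic an \emph{apex} if it is adjacent to two consecutive vertices $x_i,x_{i+1}$, and call the first such pair its \emph{base}. Different apexes have disjoint bases, and we form $P$ by inserting every apex between the two vertices of its base. We use the word apex only when $c>0$.

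For $v$ on $P$, let $v^-$ and $v^+$ be its predecessor and successor. Its remaining neighbour, if there is one, is its \emph{mate} $m(v)$. The two vertices of a base are mates of each other. A vertex off $P$ with at least two neighbours on $P$ is a \emph{connector}. Its first and last neighbours on $P$ are its \emph{ends}, and their distance along $P$ is its \emph{length}.

\begin{lemma}\label{lem:conn}
If $c\leq0$, then every connector has length $1$ or $2$. If $c>0$, then every connector has length $2$, $3$ or $4$. In that case a connector of length $3$ has at least one apex as an end, and a connector of length $4$ has two. Also, when $c>0$, a connector with three neighbours on $P$ has length $4$, and its third neighbour is midway between its ends.
\end{lemma}

\begin{proof}
The case $c\leq0$ is immediate. For $c>0$, a connector is not adjacent to a base vertex, nor to two consecutive vertices of the geodesic. As $(x_i)$ is a geodesic, the possible pairs of ends are, up to reversal:
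\begin{itemize}
\item $x_i$ and $x_{i+2}$, giving length $2$;
\item the apex on $x_ix_{i+1}$, and $x_{i+2}$ or $x_{i+3}$, giving length $2$ or $3$;
\item the apex on $x_ix_{i+1}$, and the apex on $x_{i+2}x_{i+3}$ or $x_{i+3}x_{i+4}$, giving length $3$ or $4$.
\end{itemize}
Only in the very last case is there room for a third neighbour, namely $x_{i+2}$.
\end{proof}

The \emph{pivot} of a connector of even length is the vertex of $P$ midway between its ends. For length $3$, choose an end that is an apex, and let the pivot be the vertex between the ends at distance two from it along $P$. A pivot is never an apex.

Each end now determines a \emph{side}. If the end is next to the pivot on $P$, then the side is \emph{short} and consists of the end alone. Otherwise the end is an apex, and the side is \emph{long} and consists of this apex and its base. The two sides and the pivot form a subpath of $P$, the \emph{span} of the connector. Every vertex of the span, apart from the pivot, has as its mate either the connector or a vertex of $P$.

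We alter the wave $\omega^i$ only at certain connectors, which we call \emph{candidates}. They are
\begin{itemize}
\item the connectors of length at least $2$, if $|c|>1$;
\item the connectors of length $4$, if $0<c\leq1$.
\end{itemize}
For $-1\leq c\leq0$ there are no candidates. Fix a maximal set of candidates with pairwise disjoint spans, and call these connectors and their spans \emph{chosen}.

\begin{lemma}\label{lem:overlap}
Let $z$ be a connector that is not chosen.
\begin{enumerate}
\item[(a)] If $z$ is a candidate, then $|c|>1$ and $z$ has exactly two neighbours on $P$, one of which is the pivot of a chosen connector.
\item[(b)] If $z$ is not a candidate, then the subpath between its ends meets no chosen span.
\end{enumerate}
\end{lemma}

\begin{proof}
A neighbour of $z$ in a chosen span must be the pivot of that span.

(a) The span of $z$ meets some chosen span $S$. Suppose that $S$ contains no end of $z$. If $S$ lies between these ends, then $z$ has length $4$ and $S$ consists of the three vertices between them. The connector of $S$ then has base vertices as its ends, which is impossible. Otherwise, up to reversal, the last vertex of $S$ is the first vertex of a base. This is impossible too, since the last vertex of a span is an end or the second vertex of a base.

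So an end of $z$ is the pivot of $S$. This end is not an apex, and the vertices next to it on $P$ are not adjacent to $z$. By Lemma~\ref{lem:conn}, $z$ does not have length $4$ and has only two neighbours on $P$.

(b) Either $c<-1$, the length of $z$ is $1$ and spans have three vertices, or $0<c\leq1$, the length is at most $3$ and spans have seven vertices. In both cases a span meeting the subpath contains an end of $z$, which is its pivot. It then contains the other end as well, a contradiction.
\end{proof}

\noindent\textbf{The vector.}
Let $f$ be zero off $P$, and let $f(v^+)=\omega f(v)$ for each edge $vv^+$ that is not inside a chosen span. On each chosen span, let $f$ be a unimodular multiple of the following pattern.
\begin{itemize}
\item If $0<c\leq1$, the pattern is
\[
\Bigl(1,\ \frac\omega2+\frac14,\ \frac\omega2-\frac14,\ -1,\ \frac{\bar\omega}2-\frac14,\ \frac{\bar\omega}2+\frac14,\ 1\Bigr).
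\]
\item If $|c|>1$, the pattern is $0$ at the pivot. On the first side it is $(1)$ or $(\bar\xi,1,1)$, and on the second side it is $(-1)$ or $(-1,-1,-\xi)$, according as the side is short or long. Here $\xi=(\omega+c-1)/|\omega+c-1|$.
\end{itemize}
Every pattern begins and ends with a unimodular number. So these rules determine $f$ up to a scalar, and we may take $|f|=1$ on the vertices of $P$ outside the chosen spans.

Put $g=(A-cI)f$. If $v$ is on $P$ but in no chosen span, then $f(v^-)+f(v^+)=cf(v)$, and so
\begin{equation}\label{eq:g}
g(v)=f(m(v)),
\end{equation}
where the right side is read as $0$ if $v$ has no mate. When $|c|>1$ the same holds at each chosen pivot.

To evaluate $Q$, we charge each term $|f(v)|^2$ to the mate of $v$. That is, for every vertex $u$ of $\Gamma$ we put
\[
e(u)=|g(u)|^2-\sum_{v\in P,\ m(v)=u}|f(v)|^2 .
\]
Then $e(u)=0$ whenever \eqref{eq:g} holds at $u$. Also $e(u)=0$ if $u$ is off $P$ and has at most one neighbour in the support of $f$, which by Lemma~\ref{lem:overlap} includes the candidates that are not chosen. We collect all the remaining terms into \emph{costs}:
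\begin{itemize}
\item a connector $z$ that is not a candidate costs $e(z)$;
\item a chosen connector $z$ costs $e(z)$ plus the sum of $e$ over its span;
\item a vertex $v$ of $P$ with no mate costs $-|f(v)|^2$.
\end{itemize}
A \emph{cut} is a chosen connector with two short sides. Cuts occur only when $|c|>1$.

\begin{lemma}\label{lem:cost}
Every cost is at most $0$. The only connectors of cost $0$ are the cuts and, when $c=0$, the connectors of length $1$.
\end{lemma}

\begin{proof}
First let $z$ be a connector that is not a candidate, and use Lemma~\ref{lem:overlap}(b). If $z$ has two neighbours on $P$ and length $s$, then its cost is $\omega^s+\bar\omega^s$. This equals $c$ for $s=1$ (where $c\leq0$), $c^2-2$ for $s=2$ (where $|c|\leq1$), and $c^3-3c$ for $s=3$ (where $0<c\leq1$). If $z$ has three neighbours on $P$, then $-1\leq c\leq0$ and the cost is $(1+c)^2-3$. These values are all negative, except for $s=1$ and $c=0$.

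Next let $z$ be chosen, with $0<c\leq1$, and scale $f$ to equal the pattern. On the first four vertices of the span, $g$ takes the values
\[
0,\qquad\frac{3-c}4+\frac{1-c}2\,\omega,\qquad\frac{1+c}4+\frac{1-c}2\,\omega,\qquad\frac{3c-1}2,
\]
and the values on the second side are the conjugates of those on the first. The squared moduli of the second and third values add up to $(3-c)^2/8$. The sum of $|f|^2$ over the two sides is $13/4$. If $z$ is not adjacent to the pivot, then $g(z)=(1+c)/2$ and the cost is
\[
\frac{(3-c)^2+(3c-1)^2+(1+c)^2-13}4=\frac{11c^2-10c-2}4<0.
\]
If $z$ is adjacent to the pivot, then $g(z)=(c-1)/2$ and the cost is smaller by $1+c$.

Finally let $z$ be chosen, with $|c|>1$, and scale in the same way. Then $g(z)=0$ and $e(z)=-2$, while $e$ vanishes at the pivot. We assign $-1$ to each side, and by symmetry we need only consider the first side. If it is short, with end $v$, then
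\begin{equation}\label{eq:end}
g(v)=\bar\omega-c=-\omega,
\end{equation}
so the side contributes $1-1=0$. If it is long, then $c>1$. Put $\kappa=c-1\in(0,1)$. The values of $g$ on the side are $2-\omega\bar\xi$, $\bar\xi-\kappa$ and $\bar\xi-\kappa$, so the side contributes
\[
|2-\omega\bar\xi|^2+2|\bar\xi-\kappa|^2-2-1=4+2\kappa^2-4|\omega+\kappa|=4+2\kappa^2-4\sqrt{1+\kappa+2\kappa^2}.
\]
This is negative, because $(2+\kappa^2)^2<4(1+\kappa+2\kappa^2)$.
\end{proof}

\subsection{The null vector equation}

We say that a statement holds \emph{eventually} if, for some $i_0$, it holds at all vertices within distance $10$ of some $x_i$ with $i\geq i_0$.

\begin{lemma}\label{lem:event}
Eventually all costs are zero and
\begin{equation}\label{eq:star}
\sum_{u\sim v}g(u)-c\,g(v)=f(v).
\end{equation}
\end{lemma}

\begin{proof}
Let $f_L$ be the restriction of $f$ to the part of $P$ from $x_{-L}$ to $x_L$. Each term $e(u)$ and each cost depends only on the values of $f$ in a ball of bounded radius. Since $(x_i)$ is a geodesic, the truncation affects a bounded number of these terms. So $Q(f_L)$ is the sum of the costs arising between $x_{-L}$ and $x_L$, plus an error that is bounded independently of $L$.

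Now $Q(f_L)\geq0$, while the costs are non-positive and take finitely many values. Hence only finitely many costs are non-zero, and $Q(f_L)$ is bounded. Since $M$ is positive semidefinite, $\|Mf_L\|^2\leq\|M\|\,Q(f_L)$. Letting $L\to\infty$, we find that $Mf$ is square-summable.

Up to a unimodular factor, there are only finitely many possibilities for $f$ on a subpath of $P$ of given length. So $|(Mf)(v)|$ takes finitely many values, and therefore $Mf$ has finite support. As $Mf=(A-cI)g-f$, this gives \eqref{eq:star}.
\end{proof}

\begin{lemma}\label{lem:clean}
Eventually there are no apexes and no connectors, and every $x_i$ has degree $3$.
\end{lemma}

\begin{proof}
We work where the conclusions of Lemma~\ref{lem:event} hold. There every vertex in the support of $f$ has a mate, and every chosen connector is a cut. Each span therefore consists of two ends with the pivot between them. In particular, two consecutive vertices of $P$ that are not ends of cuts both lie outside all chosen spans. In each of the four steps below we scale $f$ to be $1$ at the vertex where \eqref{eq:star} is applied.

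\emph{Connectors of length $1$.} Let $z$ be one, with first end $v$. Then $c=0$ and $g$ vanishes on $P$, so \eqref{eq:star} at $v$ gives $g(z)=1$. But $g(z)=1+\omega$.

\emph{Apexes that are not ends of cuts.} Let $y$ be one, with base $x_ix_{i+1}$. None of $y^-,y,y^+$ is in a chosen span, so \eqref{eq:g} gives $g(y^-)=\omega$, $g(y^+)=\bar\omega$ and $g(y)=f(m(y))$.

If $m(y)$ is off $P$, then $f(m(y))=0$. Also $y$ is the only neighbour of $m(y)$ in the support of $f$, so $g(m(y))=1$. If $m(y)$ is on $P$, then it is $x_{i+2}$, or the apex on $x_{i+2}x_{i+3}$, or the apex on $x_{i-2}x_{i-1}$. All vertices of $P$ from $y$ to $m(y)$ then have their mates on $P$, so they lie outside the chosen spans. Thus $f(m(y))\in\{\omega^2,\omega^3,\bar\omega^3\}$, and again $g(m(y))=1$.

In both cases \eqref{eq:star} at $y$ reads $c+1-cf(m(y))=1$, so $f(m(y))=1$. This is false, since $0<c<2$ implies $\omega^2\neq1$ and $\omega^3\neq1$.

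\emph{Apexes that are ends of cuts.} Let $y$ be an apex that is an end of the cut $z$. By symmetry we may assume that it is the first end, so that $y^+$ is the pivot. By \eqref{eq:g} and \eqref{eq:end},
\[
g(y^-)=f(y^+)=0,\qquad g(y^+)=f(y^-)=\bar\omega,\qquad g(z)=0,\qquad g(y)=-\omega .
\]
So \eqref{eq:star} at $y$ reads $\bar\omega+c\omega=1$. This gives $\omega^3=-1$ and hence $c=1$, contradicting $|c|>1$.

\emph{Cuts.} We now know that eventually there are no apexes, so no vertex of $P$ has its mate on $P$. Let $v$ be the first end of a cut $z$. Then $g(v^+)=g(z)=0$ and $g(v)=-\omega$, so \eqref{eq:star} at $v$ gives $g(v^-)=1-c\omega=-\omega^2$. By \eqref{eq:g}, this is only possible if $v^-$ is the last end of another cut. In that case $g(v^-)=1-c\bar\omega=-\bar\omega^2$. Thus $\omega^4=1$, contradicting $1<|c|<2$.

So eventually there are no cuts. By Lemmas~\ref{lem:overlap} and~\ref{lem:cost} there are then no connectors at all, and $f$ is non-zero at every $x_i$.
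\end{proof}

\subsection{The neighbours of the geodesic}

In this subsection all indices are large. By Lemma~\ref{lem:clean}, each $x_i$ has a third neighbour $y_i$, and these are distinct. After scaling, $f(x_i)=g(y_i)=\omega^i$, and $g$ vanishes at all other nearby vertices. So \eqref{eq:star} gives
\begin{equation}\label{eq:y}
\sum_{y_j\sim y_i}\omega^{j-i}=c\qquad\text{and}\qquad\sum_{y_j\sim z}\omega^j=0,
\end{equation}
where $z$ is any neighbour of $y_i$ other than $x_i$ and the vertices $y_j$. As $(x_i)$ is a geodesic, $|i-j|\leq3$ if $y_i\sim y_j$, and $|i-j|\leq4$ if $y_i$ and $y_j$ have a common neighbour.

\begin{lemma}\label{lem:two}
The first sum in \eqref{eq:y} has exactly two terms, namely $\omega$ and $\bar\omega$.
\end{lemma}

\begin{proof}
A single term would give $\omega^d=c=\pm1$ with $1\leq|d|\leq3$. This is impossible, as $\omega$ has order $6$ when $c=1$ and order $3$ when $c=-1$.

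Suppose that there are two terms. If $c\neq0$, they are determined by their sum. If $c=0$, they are opposite fourth roots of unity, and neither is $1$. In both cases they are $\omega$ and $\bar\omega$.

It remains to exclude an empty sum. In that case $c=0$, and we call $y_i$ \emph{isolated}. By Lemma~\ref{lem:forb}, $y_i$ has a neighbour $z\neq x_i$. A vanishing sum of one, two or three fourth roots of unity consists of two opposite terms. So each such $z$ is adjacent to exactly one other $y_j$, and $j=i\pm2$. The first sum in \eqref{eq:y} for $y_j$ has at most one term, so $y_j$ is isolated too.

If every such $z$ is adjacent to $y_{i+2}$, then $y_i,y_{i+2},x_{i-1},x_{i-3}$ give the matrix \eqref{eq:forb} with $\alpha=\deg y_i-1$. The case of $y_{i-2}$ is symmetric. So an isolated $y_i$ has exactly one common neighbour with each of $y_{i-2}$ and $y_{i+2}$, and by induction the same is true of $y_{i+2},y_{i+4},\ldots$ in turn. The submatrix of $M$ on
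\[
y_i,\ x_{i+1},\ y_{i+2},\ x_{i+3},\ \ldots
\]
is then the symmetric Toeplitz matrix with first row $(2,1,1,0,0,\ldots)$. Let $h$ take the successive values $\zeta,\zeta^2,\ldots,\zeta^L$ on these vertices, where $|\zeta|=1$ and $\zeta+\bar\zeta=-\frac12$. Then $\zeta^2+\bar\zeta^2=-\frac74$, so $Q(h)=-L/4+O(1)$. This is negative for large $L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $y_{\sigma(i)}$ be the neighbour of $y_i$ with $\omega^{\sigma(i)-i}=\omega$. By Lemma~\ref{lem:two}, every large $j$ equals $\sigma(i)$ for exactly one $i$.

Suppose that $\sigma(i)=i+1$ for all large $i$, so that the $x_i$ and $y_i$ form a ladder. Choose $\delta=\pm1$ with $|c-\delta|\leq1$, and choose $\zeta$ with $|\zeta|=1$ and $\zeta+\bar\zeta=c-\delta$. Put $h(x_i)=\zeta^i$ and $h(y_i)=\delta\zeta^i$ on $L$ consecutive rungs. Then $(A-cI)h$ vanishes except near the two ends, and $Q(h)=-2L+O(1)$, a contradiction.

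Since $|\sigma(i)-i-1|\leq4$, it follows that $\omega$ has order $k\in\{3,4\}$, and that $\sigma(i)$ is $i+1$ or $i+1-k$. Exactly one of $\sigma(i)$ and $\sigma(i+k)$ equals $i+1$, so $\sigma(i)-i$ has period $k$. Let $R$ be the set of residues $i$ modulo $k$ with $\sigma(i)=i+1-k$. We have just seen that $R\neq\emptyset$.

Let $k=3$, so that $c=-1$. If $|R|=1$, then some $y_iy_{i+1}y_{i+2}$ is a triangle, contrary to Lemma~\ref{lem:tri}. If $|R|=3$, then $x_i\,y_i\,y_{i+2}\,y_{i+4}\,y_{i+6}\,x_{i+6}$ is a path of length $5$, which is too short. So, after shifting indices, $R=\{0,2\}$. For each $i$ divisible by $3$ there is then a square $x_{i+1}x_{i+2}y_{i+2}y_{i+1}$. Its diagonal $\{x_{i+1},y_{i+2}\}$ is joined to the edge $x_iy_i$, and its other diagonal is joined to the edge $x_{i+3}y_{i+3}$. These squares and edges contain every $Y(n)$.

Let $k=4$, so that $c=0$. If $R$ contains two consecutive residues, then some $x_i\,y_i\,y_{i+3}\,y_{i+6}\,x_{i+6}$ is a path of length $4$, which is too short. If $|R|=1$, then some $y_{i+1}y_{i+2}y_{i+3}$ is a path. The submatrix of $M$ on $x_{i+1},y_{i+2},x_{i+3}$ is then
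\[
\begin{pmatrix}2&2&1\\2&2&2\\1&2&2\end{pmatrix},
\]
with determinant $-2$. So, after shifting indices, $R=\{1,3\}$. For each even $i$ there is then a square $x_ix_{i+1}y_{i+1}y_i$, whose diagonal $\{x_{i+1},y_i\}$ is joined to the diagonal $\{x_{i+2},y_{i+3}\}$ of the next square. These squares contain every $B(n)$.
\end{proof}

\subsection{Proof of the main theorem}

The graphs in Theorem~\ref{thm:main} have the stated gaps by Section~\ref{sec:graphs}. Suppose that the converse fails for every choice of $\varepsilon$ and $N_0$. Then for each $k$ there are a graph $G_k$ on at least $k$ vertices and an interval $\cI_k\subseteq[-3,3]$ of length at least $2-1/k$, containing no eigenvalue of $G_k$, for which neither (a) nor (b) holds.

The diameters of the $G_k$ tend to infinity. Mark a longest geodesic in $G_k$ and take a middle vertex of it as the root. For each radius there are only finitely many possible marked balls about the root. By a diagonal argument we may therefore pass to a subsequence in which the marked ball of each radius is constant for large $k$. We may also assume that the midpoints $c_k$ of the intervals $\cI_k$ converge to some $c\in[-2,2]$. The union of the limiting balls is an infinite graph $\Gamma$ with a geodesic $(x_i)_{i\in\mathbb Z}$.

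A finitely supported vector $h$ on $\Gamma$ can be copied to $G_k$ for all large $k$, and there it satisfies
\[
\|(A-c_kI)h\|\geq\Bigl(1-\frac1{2k}\Bigr)\|h\| .
\]
Hence $\Gamma$ is $c$-positive. By Proposition~\ref{prop:key}, either $c=-1$ and $G_k$ contains $Y(3)$ for all large $k$, or $c=0$ and $G_k$ contains $B(4)$ for all large $k$. By Lemma~\ref{lem:stable}, $G_k$ is also locally $c$-positive for all large $k$.

In the first case $G_k$ is triangle-free by Lemma~\ref{lem:tri}, and the middle square of $Y(3)$ is plain. So $G_k$ is $X(n)$ or $Y(n)$ by Lemma~\ref{lem:XY}. In the second case $G_k$ is one of the four graphs in Lemma~\ref{lem:B}. In both cases $c-1$ and $c+1$ are eigenvalues of $G_k$ by Lemma~\ref{lem:graphs}. As $c\in\cI_k$ for large $k$, it follows that $\cI_k\subseteq(c-1,c+1)$. So (a) or (b) holds after all. \qed

\section{Conclusion}

Theorem~\ref{thm:main} shows that the two intervals studied in \cite{GR1,GR2,HJ} account for every gap of length $2$ in a large subcubic graph. It also shows that no large graph outside the six families comes close to having such a gap.

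Some condition on the order is necessary. Tutte's $8$-cage has no eigenvalues in $(0,2)$. The pentagonal prism has none between $-(3+\sqrt5)/2$ and $(1-\sqrt5)/2$, so a small cubic graph can have a gap of length exactly $2$ with irrational endpoints.

Our constants $\varepsilon$ and $N_0$ come from a compactness argument, and we have not made them explicit. In particular, we do not list the finitely many small graphs with a gap of length $2$ elsewhere in $[-3,3]$. It would also be interesting to know how long a spectral gap interval can be if it lies in neither $(-2,0)$ nor $(-1,1)$.

\end{document}
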